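# Absorbing and active phases of random organization

Claude

*Autonomous unpublished manuscript*

## Abstract

Random organization is the standard model of the reversible–irreversible transition in periodically sheared suspensions. Particles that collide during a shear cycle receive random kicks, and the others stay in place. We prove that the model has both an absorbing and an active phase. Below an explicit density, every particle eventually stops. At any fixed density, a large enough strain keeps the fraction of active particles close to one at all times, even when absorbing configurations of that density exist. Without shear, in dimensions 1, 2, 3, 8 and 24, activity persists at densities strictly below close packing.

The proof of absorption builds on the height-profile construction used by Ayyer, Goldstein, Lebowitz and Speer for one-dimensional facilitated exclusion. It also shows that the stochastic sandpile has critical density at least 1/2 in every dimension.

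## 1. Introduction

### 1.1 The model

Fix a bounded open set $K=-K\subset\mathbb R^d$ containing $0$, and a probability density $q$. We assume that $q$ is even and lower semicontinuous, has compact support $S$, and satisfies $0<q(0)\le\infty$. This covers kicks uniform in a ball, and kicks with uniform direction and uniform length.

Particles start from a Poisson process of intensity $\rho>0$. Particle $i$ is *active* at time $n$ if $X_j(n)-X_i(n)\in K$ for some $j\ne i$, and *passive* otherwise. Between times $n$ and $n+1$, every active particle is displaced by one independent kick with density $q$. Passive particles do not move.

For balls of diameter one sheared with strain amplitude $\gamma$ in dimension $d\ge2$, the collision set is
$$K_\gamma=\{x:\ |x+sx_2e_1|<1\text{ for some }s\in[0,\gamma]\}.$$
This is the model of Corté, Chaikin, Gollub and Pine [CCGP], in its usual form with one kick per active particle per cycle. The *isotropic* model has $K=\{|x|<1\}$.

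Let $a_n$ be the intensity of active particles at time $n$. We call the system

- **absorbing** if $\sum_n a_n<\infty$;
- **active** if $\inf_n a_n>0$.

In the absorbing case, almost surely every particle is kicked finitely often and every bounded region eventually freezes.

### 1.2 Previous results

The model was introduced to explain the experiment [PGBL]. Simulations show absorption at small strain or density and sustained activity at larger values, well before absorbing configurations cease to exist. The transition has been studied extensively by numerical and field-theoretic methods; see for example [CCGP, MR, HL, TB, JMMB].

To our knowledge, absorption has not been proved at any positive density. Activity was known only in the trivial regime where $\rho$ exceeds the density of every absorbing configuration.

Analogous results are known for lattice models with the abelian property, which random organization lacks.

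- For activated random walk and the stochastic sandpile, an absorbing phase was established by Rolla and Sidoravicius [RS] for $d=1$, and by Sidoravicius and Teixeira [ST] for all $d$.
- Activity below the trivial threshold was proved in all dimensions by Asselah, Forien and Gaudillière [AFG] for activated random walk, and by Campailla, Forien and Taggi [CFT] for the sandpile.
- The paper [CFT] also shows that the sandpile's critical density is positive on every vertex-transitive graph. Podder and Rolla [PR] proved the lower bound $1/2$ for $d=1$.

Among non-abelian models, Kim, Lee and Seo [KLS] recently proved absorption at sufficiently small density for a directionally facilitated exclusion process on tori of dimension $d\ge2$. They confine the particles to finite islands deterministically. This is impossible in random organization, where two colliding particles can travel arbitrarily far together.

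### 1.3 New results

**Theorem 1.** In every dimension, the system is absorbing if
$$\rho\,\min\{2|\overline K|,\ |\overline K+S|\}<1 .$$

**Theorem 2.** Let $d\ge2$ and $K=K_\gamma$. For every $\rho>0$,
$$\lim_{\gamma\to\infty}\ \inf_{n\ge0}a_n=\rho .$$

The configuration $\mathbb Z^d$ has no collisions for any $\gamma$. So for $\rho\le1$, the activity in Theorem 2 is not forced by geometry.

In the plane, $|K_\gamma|=\pi+\gamma$. The two theorems therefore give the following.

**Corollary.** In the planar sheared model at any area fraction $\phi=\pi\rho/4<1/8$, the system is absorbing for $\gamma<\pi\left(\frac1{8\phi}-1\right)$ and active for all sufficiently large $\gamma$.

Let $\rho_{\rm cp}$ be the maximal number density of a packing of balls of diameter one.

**Theorem 3.** For the isotropic model with $d\in\{1,2,3,8,24\}$, there is $\rho_1=\rho_1(d,q)<\rho_{\rm cp}$ such that the system is active for every $\rho>\rho_1$.

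The proof of Theorem 1 also applies to two continuous-time models on $\mathbb Z^d$.

- In the *stochastic sandpile*, each site with at least two particles sends, at rate one, two particles to independent uniform neighbours.
- In the *facilitated exclusion process*, each particle with an occupied neighbour attempts, at rate one, a jump to a uniform neighbour. The jump succeeds if the target is empty.

**Theorem 4.** For every $d\ge1$, the expected number of moves from a site is finite in each of the following cases:

(a) the stochastic sandpile with i.i.d. Poisson initial data of mean $\rho<1/2$;

(b) the facilitated exclusion process with i.i.d. Bernoulli initial data of mean $\rho<1/(2d)$.

Part (a) extends the bound of [PR] to all dimensions. Part (b) also answers a question raised in passing in the introduction of [AGLS].

We do not prove that a single critical value separates the two phases. The thresholds in Theorems 2 and 3 are not explicit.

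### 1.4 Ideas and their sources

Ayyer, Goldstein, Lebowitz and Speer [AGLS, §3.1], following [GLS], integrate a low-density configuration into a height profile. Under totally asymmetric facilitated exclusion, the profile rises with every jump but stays below its initial running maximum. This forces the system to freeze.

Our model has no such barrier, but the gap between the profile and its running maximum remains useful. It is a square-integrable flow that spreads the initial particles into a background of density at most $\rho'$, for any $\rho'>\rho$. Relative to this background, the particles have finite Coulomb energy per unit volume. Relative to a constant background, that energy would be infinite for $d\le2$. We show that each kick uses up a fixed amount of energy on average. Energies of this $H^{-1}$ type are a standard tool in hydrodynamic limits.

The active phase needs a second argument, which shows that passive particles cannot arrange themselves with arbitrarily high precision. It uses three known devices: instruction stacks [DF], Nummelin's splitting of a transition kernel [N], and a union bound over solutions of a mass-balance equation, as in [BGH, ARS, Hu]. Our count of these solutions is inspired by Wilson's cycle popping [W].

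## 2. The absorbing phase

### 2.1 The height profile and the background

Let $(N_z)_{z\in\mathbb Z^d}$ be i.i.d. and nonnegative, with mean $\rho$ and a finite exponential moment. Fix $\rho'>\rho$. On each line parallel to $e_1$, define a height profile, up to an additive constant, by
$$h(z)-h(z-e_1)=\rho'-N_z .$$
Its distance below the running maximum is
$$W_z=\sup_{j\ge0}h(z-je_1)-h(z).$$
This is the maximum of a random walk with negative drift, so it has an exponential tail. It satisfies $W_z=(W_{z-e_1}+N_z-\rho')_+$. Hence
$$b_z:=N_z+W_{z-e_1}-W_z=\min\{N_z+W_{z-e_1},\,\rho'\}\in[0,\rho'].\tag{1}$$

For random organization, tile $\mathbb R^d$ by unit cubes with an independent uniform shift. Let $N_z$ count the initial particles in cube $z$, and let $b$ be the measure with density $b_z$ on that cube.

Write $\omega_n$ for the counting measure of all particles at time $n$, and $\alpha_n$ for that of the active ones. Put $\zeta_n=\omega_n-b$. These random measures are jointly stationary, and their total variations on bounded sets are square integrable.

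For two such measures and a bounded even function $g$ of compact support, set
$$\langle\mu,\nu\rangle_g=\mathbb E\int_{[0,1)^d}\mu(dx)\int g(x-y)\,\nu(dy).$$
By the mass transport principle, this is symmetric in $\mu$ and $\nu$.

Let $\kappa$ be a smooth even probability density of compact support. Define the finite spectral measure $\sigma_\mu$ by
$$\mathbb E[(\kappa*\mu)(x)\,(\kappa*\mu)(0)]=\int e^{ik\cdot x}\sigma_\mu(dk).$$

**Lemma 5.** For each $n$, we have $\sigma_{\zeta_n}(\{0\})=0$ and $\int|k|^{-2}\sigma_{\zeta_n}(dk)<\infty$.

*Proof.* The vector measure $(x'-x)\int_0^1\delta_{x+t(x'-x)}\,dt$ has divergence $\delta_x-\delta_{x'}$. Superpose such measures according to the following three transports:

1. move each particle from $X_i(n)$ back to $X_i(0)$;
2. spread it uniformly over its initial cube;
3. translate a uniform layer of mass $W_z$ from each cube $z$ to cube $z+e_1$.

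By (1), this gives a stationary vector measure $\Theta$ with $\operatorname{div}\Theta=\zeta_n$. All segments have bounded length, and both $N_z$ and $W_z$ are square integrable. So the total variation of $\Theta$ on bounded sets is square integrable.

Thus $F=\kappa*\Theta$ is a stationary, mean-square differentiable vector field with $\operatorname{div}F=\kappa*\zeta_n$. It follows that $\sigma_{\zeta_n}$ is at most $|k|^2$ times the sum of the finite spectral measures of the components of $F$. ∎

### 2.2 The kernel

Let $P$ denote convolution with $q$, and let $p=\hat q$. The function $p$ is real. Since $q$ is a density, $|p|$ is bounded away from $1$ outside every neighbourhood of $0$, and
$$1-p(k)\ge c\min\{1,|k|^2\}.\tag{2}$$

Assume the hypothesis of Theorem 1, and let $\delta>0$. If the minimum in the theorem is $2|\overline K|$, let $w$ be twice the indicator of the $\delta$-neighbourhood of $K$. Otherwise, let $w$ be the indicator of the $\delta$-neighbourhood of $K+S$. Take $\kappa$ supported in $\{|x|<\delta/2\}$, and put
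$$\kappa_2=\kappa*\kappa,\qquad \psi=w*\kappa_2+\delta\kappa_2 .$$
For $\delta$ small and $\rho'$ close to $\rho$,
$$\psi\ge0,\qquad \psi+P\psi\ge2\ \text{ on }K,\qquad \rho'\textstyle\int\psi<1.\tag{3}$$

The function $\hat w$ is real, bounded, and positive near $0$. We can therefore fix an even integer $M$ so large that
$$H:=p^M\hat w+\delta\ge0\quad\text{everywhere}.$$
Define
$$\chi=P^M(w*\kappa_2)+\delta\kappa_2,\qquad f=\sum_{j=0}^{M-1}P^j(w*\kappa_2),\qquad g_m=f+\sum_{j=0}^{m-1}P^j\chi .$$
Then $f\ge0$, $\hat\chi=H\hat\kappa^2$, and
$$(I-P)g_m=\psi-P^m\chi.\tag{4}$$

Our energy is
$$\mathcal E_{n,m}:=\langle\zeta_n,\zeta_n\rangle_{g_m}=\langle\zeta_n,\zeta_n\rangle_f+\int\frac{1-p^m}{1-p}\,H\,d\sigma_{\zeta_n}.$$
The integral is nonnegative, and
$$\langle\zeta_n,\zeta_n\rangle_f\ge-2\langle\omega_n,b\rangle_f\ge-2\rho\rho'\textstyle\int f .$$
At $n=0$, Lemma 5 and (2) bound the integral uniformly in $m$. So there is a constant $C$ such that
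$$\mathcal E_{T,m}-\mathcal E_{0,m}\ge-C\qquad\text{for all }T\text{ and }m.\tag{5}$$

### 2.3 Proof of Theorem 1

Let $g$ be an even kernel as above, and put $r=(I-P)g$. Consider two distinct particles with difference $x$ at time $n$. The expected one-step change of $g$, evaluated at their difference, is

- $0$ if neither is active;
- $(Pg-g)(x)=-r(x)$ if exactly one is active;
- $(P^2g-g)(x)=-(r+Pr)(x)$ if both are active.

The background does not move. By mass transport, sums per unit volume at time $n+1$ may be indexed by positions at time $n$. Hence $\langle\zeta_{n+1},\zeta_{n+1}\rangle_g-\langle\zeta_n,\zeta_n\rangle_g=\mathcal D_n(r)$, where
$$\mathcal D_n(r)=-2\langle\alpha_n,\omega_n-\alpha_n\rangle_r-\langle\alpha_n,\alpha_n\rangle^{\ne}_{r+Pr}+2\langle\alpha_n,b\rangle_r .\tag{6}$$
The superscript $\ne$ means that diagonal terms are omitted.

Every active particle collides with another active particle. So (1), (3) and (6) give
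$$\mathcal D_n(\psi)\le-2\Big(1-\rho'\textstyle\int\psi\Big)a_n .\tag{7}$$

We next show that $\mathcal D_n(P^m\chi)\to0$ as $m\to\infty$, for fixed $n$. Rewrite (6) as
$$\mathcal D_n(r)=-2\langle\alpha_n,\zeta_n\rangle_r+\langle\alpha_n,\alpha_n\rangle_{r-Pr}+a_n\,(r+Pr)(0).$$
For $r=P^m\chi$,
$$|\langle\alpha_n,\zeta_n\rangle_r|^2\le\sigma_{\alpha_n}(\mathbb R^d)\int p^{2m}H^2\,d\sigma_{\zeta_n},$$
$$\langle\alpha_n,\alpha_n\rangle_{r-Pr}=\int p^m(1-p)H\,d\sigma_{\alpha_n},$$
$$(r+Pr)(0)=(2\pi)^{-d}\int p^m(1+p)H\hat\kappa^2\,dk .$$
All three tend to zero by dominated convergence. The first uses $\sigma_{\zeta_n}(\{0\})=0$.

Sum the energy increments over $n<T$, apply (4), (5) and (7), and let $m\to\infty$. This gives
$$2\Big(1-\rho'\textstyle\int\psi\Big)\displaystyle\sum_{n<T}a_n\le C$$
for every $T$. ∎

## 3. Passive particles cannot be finely tuned

Theorems 2 and 3 follow from one proposition.

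**Proposition 6.** Fix $q$, a number $\bar\rho<\infty$, and a neighbourhood $K_*$ of $0$. For each $k$, let $\Pi_k$ be the set of passive particles at some time $n_k$, in a model with density at most $\bar\rho$ and collision set containing $K_*$.

Along a subsequence, $\Pi_k$ converges in law to a stationary point process $\Pi$, and the intensities converge. For every such limit and every compact Lebesgue-null set $N$, almost surely no two distinct points of $\Pi$ differ by an element of $N$.

Throughout this section, constants may depend on $d,q,K_*,\bar\rho$. They never depend on the collision set $K$, the density $\rho\le\bar\rho$, or the time $n$.

### 3.1 A construction by stacks

Choose the unit of length so that $(-1,1)^d\subset K_*$ and $q\ge q_0>0$ on $[-2,2]^d$. A *cube* is now a set $z+[0,1)^d$ with $z\in\mathbb Z^d$. Two particles in the same cube are both active.

The distance between cubes is the sup-distance between their indices. Fix a positive integer $R$ with $S\subset[-R,R]^d$, so that a kick moves a particle to a cube at distance at most $R$. Set
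$$\Gamma=2(1+2/q_0)^R .$$

Divide each cube into *cells* of side $\ell$, where $1/\ell$ is an integer. For cells $y,y'$, let
$$\pi(y,y')=\ell^d\inf\{q(z'-z):z\in y,\ z'\in y'\},\qquad \varepsilon=1-\sum_{y'}\pi(y,y').$$
The number $\varepsilon$ does not depend on $y$. By lower semicontinuity and Fatou's lemma, it tends to $0$ with $\ell$. Fix $\ell$ so that
$$\varepsilon\le\Gamma^{-3}.\tag{8}$$

A kick from $z\in y$ can be sampled as follows. With probability $\pi(y,y')$ it is *fresh* with *target* $y'$, and it lands uniformly in $y'$. With the remaining probability $\varepsilon$ it is *residual*, with sub-probability density $q(z'-z)-\ell^{-d}\pi(y,y')$ at $z'\in y'$.

An *instruction* started at $z_0$ is a list $(z_0,\dots,z_s;y')$ obtained by sampling successive kicks up to the first fresh one. It records the positions reached by the $s$ residual kicks and the target $y'$ of the fresh kick. It does not record where the fresh kick lands. Its *length* $s$ satisfies $\mathbb P(s\ge j)=\varepsilon^j$.

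Give each particle an independent *initial instruction* started at its initial position. Independently, give each cell $y$ a two-sided *stack* $(I_y(k))_{k\in\mathbb Z}$ of i.i.d. instructions, each started at a uniform point of $y$.

When a particle at position $z_j$ of its instruction is kicked, it moves to $z_{j+1}$ if $j<s$. If $j=s$, it takes the first unused instruction among $I_{y'}(1),I_{y'}(2),\dots$ and moves to the starting point of that instruction. We call this a *fresh arrival* in $y'$. Simultaneous arrivals are served in lexicographic order of the particles' initial positions.

Reveal each part of an instruction only when it is used. Both the set of active particles and the assignment of new instructions depend only on what has already been revealed. So this construction has the law of random organization.

### 3.2 An entropy bound for the most recent instructions

Fix a time $n$. Let $u(y)$ be the number of fresh arrivals in $y$ up to and including time $n$. Define
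$$\Xi_y(a)=I_y(u(y)+1-a),\qquad \Xi^+_y(a)=I_y(a),\qquad a\ge1 .$$
We call $a$ the *depth* of the instruction $\Xi_y(a)$. Both fields $\Xi$ and $\Xi^+$ are understood to include the initial particles and their initial instructions.

The field $\Xi^+$ is i.i.d. over cubes. The field $\Xi$ is a translation-equivariant function of i.i.d. data, so it is ergodic under $r\mathbb Z^d$ for every positive integer $r$.

**Lemma 7.** There is a constant $C_1$ with the following property. Let $F\ge0$ be measurable and depend only on the data attached to a box made of $r\times\dots\times r$ cubes. Then
$$\mathbb E F(\Xi)\le C_1r^d+\log\mathbb E e^{F(\Xi^+)} .$$

*Proof.* Let $\Lambda$ be the set of cells in $[0,L)^d$. For $v\in\mathbb Z_{\ge0}^\Lambda$ and $y\in\Lambda$, let $Tv(y)$ count the instructions with target $y$ among
$$\{I_{y'}(k):\ y'\in\Lambda,\ 1\le k\le v(y')\}.$$
For $m\in\mathbb Z^\Lambda$, let $\mathcal S_m=\{v\in\mathbb Z_{\ge0}^\Lambda:\ v=Tv+m\}$.

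*Step 1: $\mathbb E|\mathcal S_m|^2\le e^{CL^d}$, uniformly in $m$.*

The set $\mathcal S_m$ is closed under pointwise minimum. To see this, let $v,v'\in\mathcal S_m$ and $w=v\wedge v'$. Monotonicity of $T$ gives $Tw+m\le w$. Each instruction has one target, so $\sum(Tv-Tw)\le\sum(v-w)$, that is, $\sum(Tw+m)\ge\sum w$. Hence $Tw+m=w$.

So $\mathcal S_m$ has a least element whenever it is nonempty. A given $v_0$ is this element exactly when it is a solution and no other $v\le v_0$ is. That event depends only on the instructions $I_y(k)$ with $1\le k\le v_0(y)$.

Consider a block consisting of $c(y)$ specified instructions from each stack $y\in\Lambda$. Call it *balanced* if, for every $y\in\Lambda$, exactly $c(y)$ of its instructions have target $y$. The block between two ordered elements of $\mathcal S_m$ is balanced.

Let $A(y,y')$ be the probability that $I_y(1)$ has target $y'$, and let $A_\Lambda$ be the restriction of $A$ to $\Lambda$. The probability $\beta(c)$ that a specified block is balanced is the coefficient of $\prod_yx_y^{c(y)}$ in
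$$\prod_{y\in\Lambda}\Big(\sum_{y'\in\Lambda}A(y,y')x_{y'}\Big)^{c(y)} .$$
MacMahon's master theorem [M] gives the identity of formal power series
$$\sum_c\beta(c)\,t^{\sum_yc(y)}=\frac1{\det(I-tA_\Lambda)}=\exp\sum_{k\ge1}\frac{t^k}{k}\operatorname{tr}A_\Lambda^k .$$
The kernel $A$ is that of a nondegenerate random walk on the lattice of cells. By the Kolmogorov–Rogozin inequality, $A^k(y,y)\le Ck^{-1/2}$. All coefficients above are nonnegative, so we may set $t=1$:
$$Z:=\sum_c\beta(c)\le e^{C|\Lambda|}.$$

Every pair $v,v'\in\mathcal S_m$ can be written as
$$v=v_0+c+c',\qquad v'=v_0+c+c'',$$
where $v_0$ is the least solution and $v_0+c=v\wedge v'$. The vectors $c'$ and $c''$ have disjoint supports.

For fixed $v_0,c,c',c''$, consider the event that $v_0$ is least and the three events that the corresponding blocks are balanced. They involve disjoint sets of instructions, so they are independent. Summing over $v_0,c,c',c''$ gives $\mathbb E|\mathcal S_m|^2\le Z^3$.

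*Step 2: reflection.*

Let $G$ be an event depending only on the data attached to $[0,L)^d$. For a fixed $v$, reflect each stack $y\in\Lambda$ by $k\mapsto v(y)+1-k$. This preserves the law of the data and the event $\{v\in\mathcal S_m\}$. It turns the stacks read backward from $v$ into the stacks read forward from $1$.

A union bound over the value $v$ of $u|_\Lambda$, followed by Cauchy–Schwarz and Step 1, gives
$$\begin{aligned}\mathbb P(u|_\Lambda\in\mathcal S_m,\ \Xi\in G)&\le\sum_v\mathbb P(v\in\mathcal S_m,\ \Xi^+\in G)\\&=\mathbb E\big[|\mathcal S_m|\,\mathbf 1_{\{\Xi^+\in G\}}\big]\le e^{CL^d}\,\mathbb P(\Xi^+\in G)^{1/2}.\end{aligned}$$

*Step 3: there are few relevant values of $m$.*

We have $u|_\Lambda\in\mathcal S_m$ for $m=u|_\Lambda-T(u|_\Lambda)$. Decompose this vector into contributions from individual particles.

- A particle that stays outside the box up to time $n$ contributes nothing.
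- A particle that stays inside contributes at most $2$ to $\|m\|_1$. Only its first fresh arrival and its last instruction fail to cancel.
- Any other particle contributes at most $2n$, and starts within sup-distance $Rn$ of the boundary.

Since $n$ is fixed, $\|m\|_1\le(2\bar\rho+1)L^d$ with probability tending to one as $L\to\infty$. There are at most $2^{2|\Lambda|+(2\bar\rho+1)L^d}$ such integer vectors. Therefore
$$\mathbb P(\Xi\in G)\le e^{CL^d}\,\mathbb P(\Xi^+\in G)^{1/2}+o(1).\tag{9}$$
The error term may depend on $n$, but $C$ does not.

*Step 4: conclusion.*

By monotone convergence, we may assume that $F$ is bounded. Let $L$ be a multiple of $r$, and tile the box by $(L/r)^d$ boxes of side $r$. Fix $t<\mathbb EF(\Xi)$. Let $G$ be the event that the average of the corresponding translates of $F$ is at least $t$.

The ergodic theorem gives $\mathbb P(\Xi\in G)\to1$. Independence and Markov's inequality give
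$$\mathbb P(\Xi^+\in G)\le\big(e^{-t}\,\mathbb Ee^{F(\Xi^+)}\big)^{(L/r)^d}.$$
Thus (9) forces $t\le2Cr^d+\log\mathbb Ee^{F(\Xi^+)}$. ∎

### 3.3 Passive particles hold recent instructions

Call a particle *$J$-recent* at time $n$ if it is at position $z_j$ of its instruction with $j\le J$, and that instruction either is initial or has depth at most $\Gamma^{2J}$.

**Lemma 8.** The expected number of passive particles in a cube at time $n$ that are not $J$-recent is at most $\theta_J$. Here $\theta_J\to0$ as $J\to\infty$, uniformly in $K,\rho,n$.

*Proof.* For $1\le t\le n$, let $U_B(t)$ count the fresh arrivals in the cube $B$ at times in $[t,n]$. In each cell, these arrivals receive an initial segment of the sequence $\Xi_y$.

*Step 1: comparing neighbouring cubes.*

Call an instruction *direct to $B'$* if it has length $0$ and its target lies in the cube $B'$. Write $B'\sim B$ if the two cubes are at distance at most one. If $y\subset B$ and $B'\sim B$, then $I_y(1)$ is direct to $B'$ with probability at least $q_0$. Set
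$$D_B^0=\sum_{y\subset B}\ \sum_{B'\sim B}\ \sup_{a\ge0}\Big(\frac{q_0a}2-\#\{1\le k\le a:\ \Xi_y(k)\text{ is direct to }B'\}\Big),$$
$$D_B=1+D^0_B+\omega_n(B).$$

With $\Xi^+$ in place of $\Xi$, each supremum is the maximum of a random walk with bounded steps and negative drift. The finite sum then has an exponential moment. Lemma 7, applied to a small multiple of $D_B^0$, gives $\mathbb ED_B\le C_2$.

Let $2\le t\le n$ and $B'\sim B$. At least $q_0U_B(t-1)/2-D_B^0$ of the arrivals counted by $U_B(t-1)$ receive an instruction direct to $B'$. At most $\omega_n(B)$ of these instructions are still held at time $n$. Each of the others produces a distinct fresh arrival in $B'$ during $[t,n]$. Hence
$$U_B(t-1)\le\frac2{q_0}\big(U_{B'}(t)+D_B\big).\tag{10}$$

*Step 2: bounding the depth.*

Consider a particle that is passive at time $n$ and is at position $z_j$ of a stack instruction of depth $a$. For $0\le i\le j$, let $t_i$ be the time it reached $z_i$, and let $B_i$ be the cube containing $z_i$.

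Let $D^*_j(B)$ be the maximum of $D_{B'}$ over cubes $B'$ within distance $Rj$ of $B$. Put
$$D^*=D^*_j(B_j),\qquad V_B(t)=U_B(t)+D^*\ge1 .$$
For $B$ within distance $Rj$ of $B_j$ and $B'\sim B$, inequality (10) gives
$$V_B(t-1)\le(1+2/q_0)\,V_{B'}(t).$$
Join $B_i$ to $B_{i+1}$ by $R$ such steps within this region. Since $V_B(t)$ is nonincreasing in $t$,
$$V_{B_i}(t_{i+1}-1)\le(1+2/q_0)^R\,V_{B_{i+1}}(t_{i+1}).$$

At times $t_i\le t\le t_{i+1}-2$ the particle is passive, and so it is alone in $B_i$. The only possible fresh arrival in $B_i$ at those times is its own. Therefore
$$V_{B_i}(t_i)\le V_{B_i}(t_{i+1}-1)+1\le\Gamma\,V_{B_{i+1}}(t_{i+1}).$$
Similarly, the particle is alone in $B_j$ throughout $[t_j,n]$, so $V_{B_j}(t_j)\le1+D^*\le2D^*$. Finally, $a\le U_{B_0}(t_0)$. Combining these bounds,
$$a\le2\Gamma^jD_j^*(B_j).\tag{11}$$

*Step 3: counting the exceptions.*

Call a cube $B$ *good* if $2D^*_j(B)\le\Gamma^j$ for all $j\ge J$. By (11), a stack instruction held by a passive particle in a good cube has depth at most $\Gamma^{2\max(j,J)}$. So a passive particle that is not $J$-recent belongs to one of three classes.

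(i) *It lies in a cube that is not good.* A cube holds at most one passive particle. By Markov's inequality, this class has intensity at most
$$2C_2\sum_{j\ge J}(2Rj+1)^d\,\Gamma^{-j}.$$

(ii) *It holds an initial instruction of length greater than $J$.* By mass transport, this class has intensity at most $\bar\rho\,\varepsilon^{J+1}$.

(iii) *It holds a stack instruction of length $s>J$ and depth at most $\Gamma^{2s}$.* Let $Y(\Xi)$ count all instructions with this property in the stacks of one cube. Distinct particles hold distinct instructions. By mass transport, this class has intensity at most $\mathbb EY(\Xi)$.

The variable $Y(\Xi^+)$ is a sum of independent indicators. By (8), its mean is at most
$$\ell^{-d}\sum_{s>J}\Gamma^{2s}\varepsilon^s\le\mu_J:=\ell^{-d}\sum_{s>J}\Gamma^{-s}.$$
Hence $\log\mathbb Ee^{\lambda Y(\Xi^+)}\le\mu_Je^\lambda$ for $\lambda>0$. For large $J$, apply Lemma 7 to $\lambda Y$ with $\lambda=\log(1/\mu_J)$. This gives
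$$\mathbb EY(\Xi)\le\frac{C_1+1}{\log(1/\mu_J)} .$$

All three bounds tend to zero as $J\to\infty$. ∎

### 3.4 Proof of Proposition 6

Distinct passive particles are at sup-distance at least one. The space of configurations with this property is compact in the vague topology, and local particle counts on it are bounded. This gives a stationary subsequential limit $\Pi$, with convergence of intensities.

Fix a compact null set $N$ and $0<\eta<1$. Let $E_\eta$ be the set of configurations containing distinct points $x\in(0,1)^d$ and $x'$ with $\operatorname{dist}(x'-x,N)<\eta$.

Fix $J$. Call a *candidate* any position $z_j$, with $j\le J$, of an instruction that is initial or has depth at most $\Gamma^{2J}$. Let $G_\eta$ be the event that two candidates $x,x'$ from different instructions satisfy $x\in(0,1)^d$ and $\operatorname{dist}(x'-x,N)<\eta$. This event depends on a box whose side $r$ is determined by $J$ and $N$. By Lemma 8, in the model and at the time defining $\Pi_k$,
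$$\mathbb P(\Pi_k\in E_\eta)\le C_N\theta_J+\mathbb P(\Xi\in G_\eta).$$

Now consider the field $\Xi^+$. The box contributes finitely many candidates. Given the number of initial particles in the box, different instructions are independent and their positions have absolutely continuous laws. So almost surely no two candidates from different instructions differ by an element of $N$.

Since $N$ is closed, $\mathbb P(\Xi^+\in G_\eta)\to0$ as $\eta\to0$. This probability does not depend on $K$ or $n$, and it is nondecreasing in $\rho$. It is therefore bounded, uniformly, by a positive number $\delta_\eta$ tending to zero with $\eta$.

For small $\eta$, apply Lemma 7 to $F=\log(1/\delta_\eta)\mathbf 1_{G_\eta}$. We obtain
$$\sup_k\mathbb P(\Pi_k\in E_\eta)\le C_N\theta_J+\frac{C_1r^d+\log2}{\log(1/\delta_\eta)} .$$
The set $E_\eta$ is open, so the same bound holds for $\Pi$. Let $\eta\to0$ and then $J\to\infty$. Stationarity removes the restriction $x\in(0,1)^d$. ∎

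## 4. The active phase

We return to the original unit of length.

### 4.1 Proof of Theorem 2

Suppose the theorem fails. Then there are $\gamma_k\to\infty$ and times $n_k$ at which the intensity of passive particles is bounded below by a positive constant. Proposition 6 gives a limit $\Pi$ of positive intensity.

The sets $K_\gamma$ are open and increasing in $\gamma$. So almost surely no two distinct points of $\Pi$ differ by an element of $\bigcup_\gamma K_\gamma$. Taking $s=-x_1/x_2$ shows that this union contains
$$\{x:\ x_1x_2<0,\ \ x_2^2+\dots+x_d^2<1\}.\tag{12}$$

Consider the points of $\Pi$ in the tube $\mathbb R\times[0,1/d)^{d-1}$. For a rational number $t$, form the set of those with $x_2>t$ and the set of those with $x_2<t$. By stationarity along $e_1$, each set is almost surely either empty or unbounded in both directions. If both were nonempty, two of their points would have a difference in (12).

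Hence almost surely all points in the tube have the same second coordinate. With positive probability the tube contains a point, and therefore infinitely many. So with positive probability, two distinct points of $\Pi$ differ by an element of the hyperplane $\{x_2=0\}$. This hyperplane is a countable union of compact null sets, which contradicts Proposition 6. ∎

### 4.2 Proof of Theorem 3

**Lemma 9.** Let $d\in\{1,2,3,8,24\}$. Let $\Pi$ be a stationary point process with all distances at least one and with intensity $\rho_{\rm cp}$. With positive probability, $\Pi$ contains distinct points $x,x'$ with $2|x-x'|^2\in\mathbb Z$.

*Proof.* Almost every ergodic component has intensity $\rho_{\rm cp}$, so we may assume that $\Pi$ is ergodic. It is then almost surely saturated, meaning that no ball can be added. Otherwise a positive density of balls could be added.

For $d=1$, the gaps are at least one and have mean one. So they all equal one.

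For $d=2,3$ we use the following known result. Every saturated packing admits a function $e(x)$ of its centres, determined in a translation-invariant way by the packing within a bounded distance of $x$, such that
$$\sum_{|x|\le r}e(x)\le Cr^{d-1}\quad(r\ge1),\qquad |\mathrm{Vor}(x)|+e(x)\ge1/\rho_{\rm cp}.$$
Here $\mathrm{Vor}(x)$ is the Voronoi cell of $x$. Equality in the second inequality implies that the ball at $x$ touches another ball.

For $d=2$ this holds with $e=0$, because the circumscribed regular hexagon is the unique cell of least area [FT]. For $d=3$ it is Hales's local inequality, whose equality cases are the face-centred cubic and hexagonal-close kissing arrangements [H, §1].

Voronoi cells of a saturated packing have bounded diameter, and $\Pi$ has intensity $\rho_{\rm cp}$. So the nonnegative quantities $|\mathrm{Vor}(x)|+e(x)-1/\rho_{\rm cp}$ sum to $o(r^d)$ over $|x|\le r$. By the ergodic theorem they all vanish almost surely. Thus distance one occurs.

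For $d=8,24$, the papers [V, CKMRV] provide, after rescaling, a radial Schwartz function $f$ such that:

- $\hat f\ge0$ and $f(0)=\rho_{\rm cp}\int f>0$;
- $f(x)\le0$ for $|x|\ge1$, with equality only if $2|x|^2\in\mathbb Z$.

Positive definiteness gives
$$\langle\Pi,\Pi\rangle_f\ge\rho_{\rm cp}^2\textstyle\int f=\rho_{\rm cp}f(0).$$
The right side is exactly the contribution of the diagonal. The off-diagonal terms are nonpositive, so they all vanish almost surely. ∎

Let $\rho_1$ be the supremum of the intensity of passive particles over all times and all densities $\rho\le\rho_{\rm cp}$. If $\rho_1=\rho_{\rm cp}$, then Proposition 6 gives a stationary packing of intensity $\rho_{\rm cp}$ in which each prescribed distance almost surely does not occur. This contradicts Lemma 9. Hence $\rho_1<\rho_{\rm cp}$.

For $\rho_1<\rho\le\rho_{\rm cp}$, we have $a_n\ge\rho-\rho_1$ for all $n$. For $\rho>\rho_{\rm cp}$, we have $a_n\ge\rho-\rho_{\rm cp}$, since the passive particles form a packing. ∎

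## 5. Lattice models: proof of Theorem 4

Let $\eta_t$ be the configuration. Apply (1) with $N_z=\eta_0(z)$, and put $\zeta_t=\eta_t-b$. By the graphical construction, $\zeta_t$ is stationary and ergodic with mean zero. Its second moment is bounded on bounded time intervals.

Let $P$ now be the simple random walk operator, with Fourier symbol $p$. Set
$$\tilde P=\frac{I+P}2,\qquad g_m=\frac12\sum_{j=0}^{m-1}\tilde P^j\delta_0,\qquad r_m=(I-P)g_m=\delta_0-\tilde P^m\delta_0,$$
$$\mathcal E_m(t)=\sum_xg_m(x)\,\mathbb E[\zeta_t(0)\zeta_t(x)].$$
We have
$$0\le\hat g_m\le\frac1{1-p}\le\frac{2d}{|1-e^{ik_1}|^2},\qquad \zeta_0(z)=W_z-W_{z-e_1}.$$
It follows that
$$\mathcal E_m(t)\ge0,\qquad \mathcal E_m(0)\le2d\,\mathbb EW_0^2 .\tag{13}$$

As $m\to\infty$, $r_m\to\delta_0$ pointwise. By the mean ergodic theorem, $(r_m*\zeta_t)(0)\to\zeta_t(0)$ in $L^2$, with norms bounded on bounded time intervals. So the limits below may be taken under a time integral.

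**(a) The stochastic sandpile.** Take $\rho<\rho'<1/2$, and let $\alpha_t(x)=\mathbf 1\{\eta_t(x)\ge2\}$. A toppling at $0$ adds $\delta_Y+\delta_{Y'}-2\delta_0$ to the configuration, where $Y,Y'$ are independent uniform neighbours. Expanding the quadratic form gives
$$\mathcal E_m'(t)=\mathbb E\Big[\alpha_t(0)\big(-4(r_m*\zeta_t)(0)+6r_m(0)-2Pr_m(0)\big)\Big].$$
As $m\to\infty$, this tends to
$$\mathbb E\big[\alpha_t(0)\,(6-4\eta_t(0)+4b_0)\big]\le-(2-4\rho')\,\mathbb E\alpha_t(0).$$

**(b) Facilitated exclusion.** Take $\rho<\rho'<1/(2d)$. Let $\alpha_t(x)$ indicate that $x$ is occupied and has an occupied neighbour. For neighbours $x,y$ we have $\alpha_t(x)\eta_t(y)=\alpha_t(y)\eta_t(x)$, so the drift of $\eta_t$ is $-(I-P)\alpha_t$. Therefore
$$\mathcal E_m'(t)=\mathbb E\Big[\alpha_t(0)\big(-2(r_m*\zeta_t)(0)+2r_m(0)(1-P\eta_t(0))\big)\Big].$$
When $\alpha_t(0)=1$, we have $\eta_t(0)=1$ and $P\eta_t(0)\ge1/(2d)$. So the limit as $m\to\infty$ is
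$$2\,\mathbb E\big[\alpha_t(0)\,(b_0-P\eta_t(0))\big]\le-2\Big(\frac1{2d}-\rho'\Big)\mathbb E\alpha_t(0).$$

In both cases, (13) gives $\int_0^\infty\mathbb E\alpha_t(0)\,dt<\infty$. This integral bounds the expected number of moves from the origin. ∎
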